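\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gp}{\mathbf{p}}

\title[Reflection quantum KZ equations for arbitrary parameters]{Laurent polynomial solutions of the reflection quantum KZ equations for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For generic parameters, Stokman and Vlaar determined when the reflection quantum KZ equations of the XXZ spin-$\frac12$ chain of length $n$ have a Weyl group invariant Laurent polynomial solution, and showed that it is unique up to a constant. We prove that their existence criterion holds for all nonzero values of the parameters, also without Weyl group invariance. Uniqueness can fail, and we determine exactly when it does: either $q$ is a root of unity, or a renormalization of the Koornwinder solution vanishes. We describe this vanishing locus explicitly. Under a condition on the two bulk parameters alone, satisfied when $0<|q|<1\leq|\kappa|$, we compute the dimension of the solution space for all boundary parameters. It is at most $n+1$, and every value up to $n+1$ occurs.
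\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Koornwinder polynomials and reflection quantum KZ equations}
The $R$-matrix and the two $K$-matrices of the open XXZ spin-$\frac12$ chain define a system of $q$-difference equations for functions with values in $(\C^2)^{\otimes n}$. These reflection quantum Knizhnik-Zamolodchikov (KZ) equations are a special case of Cherednik's equations \cite{Ch}. They depend on $q$, on Hecke parameters $\kappa_0,\kappa,\kappa_n$, and on four further boundary parameters $\upsilon_0,\upsilon_n,\psi_0,\psi_n$. The Weyl group $W_0$ of type $C_n$ acts on their solutions. We write $\mathcal S$ for the space of $W_0$-invariant Laurent polynomial solutions.

The main theorem of Stokman and Vlaar \cite{SV} states that, for generic parameters, $\mathcal S\neq0$ if and only if
\begin{equation}\label{cond}
\psi_0\psi_nq^m=\bigl(\kappa_0\kappa_n\kappa^{n-1}\bigr)^{\eta(m)}\quad\text{for some } m\in\Z,
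\end{equation}
where $\eta(m)=1$ for $m>0$ and $\eta(m)=-1$ for $m\leq0$. In that case $\mathcal S$ is spanned by one solution, built from the nonsymmetric Koornwinder polynomial \cite{Sa} of degree $(m,\ldots,m)$. Generic means that the Cherednik-Noumi operators have simple joint spectrum on Laurent polynomials.

\subsection{Non-generic parameters}
Without this assumption the Koornwinder polynomials can have poles, and the Cherednik-Noumi operators need not be diagonalizable. Kasatani \cite{K1} analysed the polynomial representation when the parameters satisfy a single resonance relation. Kasatani \cite{K2} and Shigechi \cite{Sh} constructed solutions of boundary quantum KZ equations from Koornwinder polynomials, including at specialized parameters. For the equations considered here, Cantini \cite{Ca} treated the stochastic case with $q=1$, and Finn and Vanicat \cite{FV} gave a matrix product construction of solutions. As far as we know, no classification was available beyond the generic case.

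\subsection{Existence, uniqueness and dimension}
Our first result, Theorem \ref{existence}, is that \eqref{cond} is necessary and sufficient for $\mathcal S\neq0$ for \emph{all} nonzero parameters. It remains necessary if $W_0$-invariance is dropped.

The other results are best expressed in the parameters
\begin{equation}\label{AW}
t=\kappa^{-2},\quad a=\frac1{\kappa_n\upsilon_n},\quad b=-\frac{\upsilon_n}{\kappa_n},\quad
c=\frac{q^{1/2}}{\kappa_0\upsilon_0},\quad d=-\frac{q^{1/2}\upsilon_0}{\kappa_0}.
\end{equation}
Assume \eqref{cond}. If $q$ is a root of unity then $\mathcal S$ is infinite dimensional. Otherwise \eqref{cond} has at most two solutions $m$. Put
\begin{equation}\label{hm}
h(m)=2m-1\quad(m>0),\qquad h(m)=-2m\quad(m\leq0),
\end{equation}
and let $h$ be the largest value of $h(m)$ on these solutions. Call $(i,k)$ a \emph{resonance} of $(n,h)$ if
\begin{equation}\label{res}
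1\leq i\leq n,\quad 0\leq k<h,\quad h-k\text{ is odd},\quad abcd\,t^{i-1}q^{(h+k-1)/2}=1.
\end{equation}
Finally set $D_{2e}(a)=1-abq^e$ and $D_{2e+1}(a)=(1-acq^e)(1-adq^e)$, and
\begin{equation}\label{Delta}
\Delta_i^{k,h}=\prod_{j=0}^{i-1}\prod_{l=k+1}^{h}D_l(at^j).
\end{equation}

Theorem \ref{uniqueness} settles uniqueness, with no further hypothesis. Start with $(n_0,h_0)=(n,h)$ and, as long as possible, let $(n_r,h_r)$ be the resonance of $(n_{r-1},h_{r-1})$ with the largest first entry. Then
\[
\dim\mathcal S=1\quad\Longleftrightarrow\quad \Delta_{n_r}^{h_r,h_{r-1}}\neq0\ \text{ for every step } r\geq1 .
\]
Theorem \ref{dimension} states that, if $q^rt^j\neq1$ for $1\leq r\leq h/2$ and $1\leq j<n$, then
\[
\dim\mathcal S=1+\#\{\text{resonances }(i,k)\text{ of }(n,h)\text{ with }\Delta_i^{k,h}=0\}\leq n+1 .
\]

The proofs go by induction on $n$. From \cite{SV} we use only the construction of the equations and the existence of a solution for generic parameters. Expanding quantum KZ equations at infinity is a standard technique, see, e.g., \cite{MS}. Other ingredients with precedents are credited where they occur. The main new step is Proposition \ref{local}, which relates the obstruction to extending a solution by one site to a residue of the generic solution.

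\subsection{Outlook}
For $q$ not a root of unity, the exact dimension remains open when uniqueness fails and, in addition, one of the relations $q^rt^j=1$ above holds. For fixed $(n,h)$ this is a set of codimension at least three. Example \ref{three} shows that the dimension formula can fail on it. At roots of unity we describe $\mathcal S$ as a module over the invariant Laurent polynomials only in the nonresonant case (Proposition \ref{root}). We use the normalization of the $R$-matrix from \cite{SV}. The normalization in \cite{Sh} gives different equations, which we do not consider.

\subsection*{Notational conventions}
We write $x=(x_1,\ldots,x_n)$, and $[x_1^e]f$ for the coefficient of $x_1^e$ in $f$. The letter $\varepsilon$ denotes a word in $+$ and $-$. For an operator acting on one or two tensor legs we display only the indices of those legs. The \emph{coefficients} of a vector-valued Laurent polynomial are the coefficients of all monomials in all its components.

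\section{The reflection quantum KZ equations}

\subsection{The spin representation}
We recall the setting of \cite[\S3.1, \S4.1, \S4.2]{SV}. Let $n\geq2$, let $q^{1/2},\kappa_0,\kappa,\kappa_n,\upsilon_0,\upsilon_n,\psi_0,\psi_n\in\C^*$, and put $\kappa_i=\kappa$ for $1\leq i<n$. The affine Weyl group $W=\langle s_0,\ldots,s_n\rangle=W_0\ltimes\Z^n$ acts on $(\C^*)^n$. The reflection $s_0$ replaces $x_1$ by $q/x_1$, the reflection $s_i$ swaps $x_i$ and $x_{i+1}$, and $s_n$ inverts $x_n$. The Hecke generators act on $(\C^2)^{\otimes n}$ by
\[
T_0=\begin{pmatrix}\kappa_0-\kappa_0^{-1}&\psi_0\\ \psi_0^{-1}&0\end{pmatrix}_{1},\quad
T_i=\left(\begin{smallmatrix}\kappa&0&0&0\\0&0&1&0\\0&1&\kappa-\kappa^{-1}&0\\0&0&0&\kappa\end{smallmatrix}\right)_{i,i+1},\quad
T_n=\begin{pmatrix}0&\psi_n^{-1}\\ \psi_n&\kappa_n-\kappa_n^{-1}\end{pmatrix}_{n},
\]
with respect to a basis $(v_+,v_-)$ of $\C^2$. Put $M_j=\kappa_j^{-1}T_j-1$ and, using \eqref{AW},
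\[
g_0=\frac{(1-c/x_1)(1-d/x_1)}{1-q/x_1^2},\quad
g_i=\frac{x_{i+1}-tx_i}{x_{i+1}-x_i},\quad
g_n=\frac{(1-ax_n)(1-bx_n)}{1-x_n^2}.
\]
The function $c_j(x)$ of \cite[\S4.1]{SV} equals $\kappa_jg_j(s_jx)$. The $R$- and $K$-matrices defined there are therefore
\[
C_j(x)=1+g_j(s_jx)^{-1}M_j,\qquad 0\leq j\leq n.
\]
The formulas $(\nabla(s_j)F)(x)=C_j(x)F(s_jx)$ define an action of $W$. This holds for all nonzero parameters, because the relations to be checked are polynomial identities after clearing denominators.

The reflection quantum KZ equations say that $F$ is fixed by $\nabla(\Z^n)$. One of them is $\nabla(\tau_1)F=F$, where $\tau_1=s_0s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1$. It has the form
\begin{equation}\label{KZ1}
F(x)=C(x)F(x_1/q,x_2,\ldots,x_n),\qquad C(x)=C_0(x)C_1(s_0x)\cdots,
\end{equation}
with one factor of $C(x)$ for each of the $2n$ letters of $\tau_1$. The space $\mathcal S$ consists of the Laurent polynomials fixed by $\nabla(W)$, that is, the Laurent polynomial solutions of
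\begin{equation}\label{inv}
g_j(x)\bigl(F(s_jx)-F(x)\bigr)=M_jF(x),\qquad 0\leq j\leq n.
\end{equation}
We need the following special case of the main theorem of \cite{SV}.

\begin{thm}[{\cite[\S5.3]{SV}}]\label{SVthm}
If $q$, $\kappa$ and $\kappa_0\kappa_n$ are multiplicatively independent and \eqref{cond} holds, then $\mathcal S\neq0$.
\end{thm}

Indeed, the hypothesis in \cite{SV} is that certain spectral points $\gamma_\lambda$ ($\lambda\in\Z^n$) are distinct. The $i$th coordinate of $\gamma_\lambda$ is $q^{\lambda_i}$ times a Laurent monomial in $\kappa$ and $\kappa_0\kappa_n$, so independence suffices.

\subsection{The equations in components}
Put
\begin{equation}\label{AB}
A=\psi_0\psi_n\kappa_0\kappa_n\kappa^{n-1},\qquad
B=\frac{q}{A\,abcd\,t^{n-1}}=\frac{\kappa_0\kappa_n\kappa^{n-1}}{\psi_0\psi_n}.
\end{equation}
In the $i$th tensor leg we use from now on the basis $(v_+,\psi_n\kappa_n\kappa^{n-i}v_-)$. In the corresponding components,
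\begin{equation}\label{M}
\begin{aligned}
(M_0v)_+&=q^{-1}cd\,(v_+-Av_-),& (M_0v)_-&=A^{-1}v_+-v_-,\\
(M_iv)_{+-}&=v_{-+}-v_{+-},& (M_iv)_{-+}&=t(v_{+-}-v_{-+}),\\
(M_nv)_+&=v_--v_+,& (M_nv)_-&=ab\,(v_--v_+),
\end{aligned}
\end{equation}
and $(M_iv)_{++}=(M_iv)_{--}=0$ for $1\leq i<n$.

Thus \eqref{inv} depends only on $p=(q,t,a,b,c,d)$ and $A$, and every element of $(\C^*)^7$ arises as $(p,A)$. In the form \eqref{M} the equations \eqref{inv} also make sense for $n=1$, and for nonzero parameters in any field $K\supseteq\C$. They still imply \eqref{KZ1}. In the next section we work in this generality, with $B$ defined by its first expression in \eqref{AB}.

\section{Reduction of the length of the chain}

\subsection{The level of a solution}
\begin{lem}\label{asym}
At $x_1=\infty$ we have $C(x)=\sum_{j\geq0}C^{(j)}x_1^{-j}$, where the entries of $C^{(j)}$ are Laurent polynomials in $x_2,\ldots,x_n,q,t,a,b,c,d,A$. Moreover $(C^{(0)}v)_{+\varepsilon}=Av_{+\varepsilon}$. If $v_{+\varepsilon}=0$ for all $\varepsilon$, then $(C^{(0)}v)_{-\varepsilon}=Bv_{-\varepsilon}$.
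\end{lem}
\begin{proof}
The factors of $C(x)$ are $1+u_jM_j$, where
\[
u_0=\frac{-q(1-qx_1^{-2})}{cd\,(1-\frac q{cx_1})(1-\frac q{dx_1})},\quad
u_i=\frac{1-z}{t(1-z/t)},\quad
u_n=\frac{-(1-z^2)}{ab\,(1-z/a)(1-z/b)},
\]
and $z$ stands each time for a Laurent monomial of degree $-1$ in $x_1$. This gives the expansion. It also gives $C^{(0)}=L_0L_1\cdots L_{n-1}L_nL_{n-1}\cdots L_1$, where $L_0=1-\frac q{cd}M_0$, $L_i=1+\frac1tM_i$ and $L_n=1-\frac1{ab}M_n$. Explicitly, $L_i$ fixes the components $++$ and $--$, and
\begin{equation}\label{L}
\begin{aligned}
(L_0v)_+&=Av_-,&(L_0v)_-&=-\tfrac{q}{Acd}v_++(1+\tfrac q{cd})v_-,\\
(L_iv)_{-+}&=v_{+-},&(L_iv)_{+-}&=\tfrac1tv_{-+}+(1-\tfrac1t)v_{+-},\\
(L_nv)_-&=v_+,&(L_nv)_+&=-\tfrac1{ab}v_-+(1+\tfrac1{ab})v_+.
\end{aligned}
\end{equation}
Let $v'=L_{n-1}\cdots L_1v$, $v''=L_nv'$ and $v'''=L_1\cdots L_{n-1}v''$. Then
$v_{+\varepsilon}=v'_{\varepsilon+}=v''_{\varepsilon-}=v'''_{-\varepsilon}$, and applying $L_0$ gives the first formula. Suppose that all these components vanish, and let $\varepsilon$ contain $j$ plus signs. Then
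\[
v'_{\varepsilon-}=t^{-j}v_{-\varepsilon},\qquad v''_{\varepsilon+}=-(ab)^{-1}v'_{\varepsilon-},\qquad
v'''_{+\varepsilon}=t^{-(n-1-j)}v''_{\varepsilon+},
\]
and applying $L_0$ gives the second formula.
\end{proof}

\begin{defi}
Let $F$ be a vector-valued Laurent series in $x_1^{-1}$ whose coefficients are Laurent polynomials in $x_2,\ldots,x_n$. For $e\in\Z$ put
\begin{align*}
(G_{2e}F)_\varepsilon&=[x_1^e]F_{+\varepsilon},&\nu_{2e}&=1-Aq^{-e},\\
(G_{2e-1}F)_\varepsilon&=[x_1^e]F_{-\varepsilon},&\nu_{2e-1}&=1-Bq^{-e}.
\end{align*}
The level of $F\neq0$ is the largest $h$ with $G_hF\neq0$; the level of $0$ is $-\infty$. An integer $h$ is called admissible if $h\geq0$ and $\nu_h=0$.
\end{defi}

By \eqref{AB}, the map \eqref{hm} is a bijection from the solutions $m$ of \eqref{cond} onto the admissible integers.

Compare the coefficients of $x_1^e$ in \eqref{KZ1}. By Lemma \ref{asym}, every Laurent series solution satisfies
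\begin{equation}\label{tri}
\nu_k\,G_kF=\sum_{l>k}\Omega_{kl}\,G_lF\qquad(k\in\Z).
\end{equation}
The matrices $\Omega_{kl}$ do not depend on $F$, and their entries are Laurent polynomials in $x_2,\ldots,x_n$ and the parameters. In particular $\nu_h=0$ if $F$ has level $h$.

\begin{lem}\label{bounds}
Let $F$ be a Laurent polynomial solution of \eqref{inv} of level at most $h$.
\begin{enumerate}
\item[{\bf(i)}] All exponents of all variables in $F$ have absolute value at most $\lceil h/2\rceil$.
\item[{\bf(ii)}] Let $R\subseteq K$ be a subring containing the parameters and their inverses. Every coefficient of $F$ is an $R$-linear combination of the coefficients of $G_0F,\ldots,G_hF$.
\item[{\bf(iii)}] If $F\neq0$, then its level is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $1\leq j\leq n$. When a variable occurring in $C_j$ tends to $0$ or $\infty$, the matrix $C_j$ tends to $L_j$ or to $1+M_j=L_j^{-1}$. Hence $F(x)=C_j(x)F(s_jx)$ shows that $F$ has the same degree in each of $x_1^{\pm1},\ldots,x_n^{\pm1}$. Its degree in $x_1$ is at most $\lceil h/2\rceil$.

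(ii) Write $\partial_j=g_j(s_j-1)$. By \eqref{inv} we have $F_{+\varepsilon}=A(1+\partial_0)F_{-\varepsilon}$. For $e\geq0$,
\[
\partial_0x_1^{-e}=q^{-e}x_1^e(1-c/x_1)(1-d/x_1)\sum_{i=0}^{e-1}q^ix_1^{-2i},\qquad
\partial_0x_1^e=-q^e\partial_0x_1^{-e}.
\]
So $[x_1^e]F_{+\varepsilon}-Aq^{-e}[x_1^{-e}]F_{-\varepsilon}$ is an $R$-linear combination of the $[x_1^i]F_{-\varepsilon}$ with $i\geq1$ or $i<-e$. Downward induction on $e\geq0$ proves the claim for $F_{-\varepsilon}$, and it follows for $F_{+\varepsilon}$.

(iii) By (ii) the level is nonnegative. Now use \eqref{tri}.
\end{proof}

\begin{defi}
For $h\geq0$ and $p\in(K^*)^6$ let $A_{n,h}$ be the value of $A$ for which $h$ is admissible:
\[
A_{n,2e}=q^e,\qquad A_{n,2e-1}=q^{1-e}/(abcd\,t^{n-1}).
\]
Let $S_n^h(p)$ be the space of Laurent polynomial solutions of \eqref{inv}, with $A=A_{n,h}$, of level at most $h$. Put $S_0^h(p)=K$.
\end{defi}

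\subsection{Removing the first site}
\begin{prop}\label{top}
For $n\geq1$ the map $G_h$ sends $S_n^h(p)$ to $S_{n-1}^h(p)$.
\end{prop}
\begin{proof}
We may assume $n\geq2$. Let $F\in S_n^h(p)$, $G=G_hF$ and $e=\lceil h/2\rceil$. The equations \eqref{inv} with $j\geq2$ involve neither $x_1$ nor the first leg, so $G$ satisfies them. It remains to check the equation at the left boundary and the level.

Put $F'=[x_1^e]F(x_2,x_1,x_3,\ldots,x_n)$. It satisfies the equation $j=0$ in the variable $x_2$ and the first leg. The equation $j=1$ gives $F'=L_1[x_1^e]F$.

If $h$ is even, then $F'_{\pm+\varepsilon}=G_{\pm\varepsilon}$ by \eqref{L}. So $G$ satisfies the left boundary equation with the same value $A_{n,h}=A_{n-1,h}$. Its level is at most $2e$ by Lemma \ref{bounds}(i).

If $h$ is odd, then $[x_1^e]F_{+\varepsilon}=0$ for all $\varepsilon$. Hence $F'_{+-\varepsilon}=t^{-1}G_{+\varepsilon}$ and $F'_{--\varepsilon}=G_{-\varepsilon}$. So $G$ satisfies the left boundary equation with $A$ replaced by $tA_{n,h}=A_{n-1,h}$. Since $F_{+-\varepsilon}$ has degree less than $e$ in its first argument, so does $G_{+\varepsilon}$. With Lemma \ref{bounds}(i), the level of $G$ is at most $2e-1$.
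\end{proof}

\subsection{Removing the last site}
Recursions that relate chains of different lengths and shift a boundary parameter were considered for $q=1$ by Cantini \cite{Ca}. We need the following one.

\begin{prop}\label{spec}
For $n\geq1$ the formula $(\sigma F)_\varepsilon=F_{\varepsilon+}(x_1,\ldots,x_{n-1},a^{-1})$ defines a map
\[
\sigma:S_n^h(q,t,a,b,c,d)\to S_{n-1}^h(q,t,at,b,c,d).
\]
For $n\geq2$ we have $G_h\sigma=\sigma G_h$.
\end{prop}
\begin{proof}
Let $n\geq2$ and $f=\sigma F$. The value of $A$ is the same for the two spaces, so only the right boundary equation for $f$ needs proof.

For $j=n$ the left side of \eqref{inv} is $1-ax_n$ times a Laurent polynomial. Hence $F_{\varepsilon+}=F_{\varepsilon-}=f_\varepsilon$ at $x_n=a^{-1}$. Write $y=x_{n-1}$ and $\lambda=(1-ay)/(1-aty)$, and suppress the first $n-2$ variables and legs. By the equation $j=n-1$, the vector $F(a^{-1},y)=(1+\lambda M_{n-1})F(y,a^{-1})$ has components
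\[
F_{++}=f_+,\quad F_{+-}=f_++\lambda(f_--f_+),\quad F_{-+}=f_--t\lambda(f_--f_+),\quad F_{--}=f_-.
\]
The components $++$ and $--$ of the equation $j=n$ at $(a^{-1},y)$, divided by $\lambda$, now read
\[
\widetilde g(y)\bigl(f_+(y^{-1})-f_+(y)\bigr)=f_--f_+,\qquad
\widetilde g(y)\bigl(f_-(y^{-1})-f_-(y)\bigr)=atb\,(f_--f_+),
\]
with $\widetilde g(y)=(1-aty)(1-by)/(1-y^2)$. This is the required equation.
\end{proof}

\section{The renormalized Koornwinder solution}

\subsection{The generic solution}
Let $\Lambda$ be the ring of complex Laurent polynomials in indeterminates $q,t,a,b,c,d$, with all $1-q^j$ ($j\geq1$) inverted. It is a Noetherian unique factorization domain. We write $\gp$ for the tuple of indeterminates, regarded as parameters in the fraction field of $\Lambda$. The notation $f\doteq g$ means equality up to a unit of $\Lambda$.

\begin{lem}\label{nonzero}
We have $S_n^h(p)\neq0$ for all $n,h\geq0$, all $K\supseteq\C$ and all $p\in(K^*)^6$.
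\end{lem}
\begin{proof}
First let $p\in(\C^*)^6$ have algebraically independent coordinates over $\mathbb Q$. For $n\geq2$ and $A=A_{n,h}$, Theorem \ref{SVthm} provides a nonzero solution. Its level is $h$, the only admissible integer. Proposition \ref{top} then gives $S_1^h(p)\neq0$ as well.

By Lemma \ref{bounds}(i), for every $p$ the space $S_n^h(p)$ is the kernel of the value at $p$ of one finite matrix over $\Z[q^{\pm1},\ldots,d^{\pm1}]$. The minors involving all its columns vanish at an algebraically independent point. Hence they vanish identically.
\end{proof}

For $i\geq1$ and $0\leq k<h$ with $h-k$ odd, put
\[
N_i^{k,h}=1-abcd\,t^{i-1}q^{(h+k-1)/2},\qquad \mathcal N_n^h=\prod_{i=1}^n\prod_kN_i^{k,h},
\]
where the last product is over all such $k$. For the parameters $\gp$ and $A=A_{n,h}$, and for $0\leq k<h$, we have
\begin{equation}\label{nu}
\nu_k=1-q^{(h-k)/2}\doteq1\quad(h-k\text{ even}),\qquad \nu_k\doteq N_n^{k,h}\quad(h-k\text{ odd}).
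\end{equation}
So $G_h$ is injective on $S_n^h(\gp)$, by Lemma \ref{bounds}(iii). By induction and Lemma \ref{nonzero}, the space $S_n^h(\gp)$ is one-dimensional. It has a unique generator $E_n^h$ such that $E_0^h=1$ and $G_hE_n^h=E_{n-1}^h$. Up to normalization this is the Koornwinder solution of \cite{SV}.

\begin{defi}
The renormalized solution is $\Phi_n^h=\mathcal N_n^hE_n^h$.
\end{defi}

By construction,
\begin{equation}\label{topPhi}
G_h\Phi_n^h=\Bigl(\prod_kN_n^{k,h}\Bigr)\Phi_{n-1}^h.
\end{equation}

\begin{lem}\label{regular}
For $n\geq1$, every coefficient of $\Phi_n^h$ is a $\Lambda$-linear combination of the coefficients of $\Phi_{n-1}^h$. In particular it lies in $\Lambda$.
\end{lem}
\begin{proof}
Let $0\leq k\leq h$. By \eqref{tri} and downward induction on $k$, the coefficients of $\nu_k\cdots\nu_{h-1}G_kE_n^h$ are $\Lambda$-linear combinations of those of $E_{n-1}^h$. Now use \eqref{nu} and Lemma \ref{bounds}(ii).
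\end{proof}

\subsection{Evaluation formula}
Let $\ev F=\sigma^nF$. This is the value of $F_{+\cdots+}$ at $(a^{-1}t^{1-n},\ldots,a^{-1}t^{-1},a^{-1})$. The next result is a form of the known evaluation formula for nonsymmetric Koornwinder polynomials \cite{St}; see \cite{NS} for $n=1$. We prove it in our normalization.

\begin{prop}\label{evaluation}
We have $\ev\Phi_n^h\doteq\Delta_n^{0,h}$.
\end{prop}
\begin{proof}
Let first $n=1$, and write $x=x_1$ and $f=(E_1^h)_+$. Put $U=1+\partial_1$ and $U'=1-\frac q{cd}\partial_0$. By \eqref{inv} we have $(E_1^h)_-=Uf$ and $U'f=AUf$. Define $z_{2j}=q^{-j}a^{-1}$ and $z_{2j+1}=q^{j+1}a$, and
\[
w_k=x^{-\lceil k/2\rceil}\prod_{l=0}^{k-1}(x-z_l),\qquad
w_k'=x^{-\lfloor k/2\rfloor}\prod_{l=0}^{k-1}(x-z_l)\qquad(k\geq0).
\]
Both families are bases of the space of Laurent polynomials. With $w'_{-1}=0$ we have
\begin{align*}
Uw_{2e}&=q^{-e}w'_{2e}+(1-q^{-e})D_{2e}(a)w'_{2e-1},& Uw_{2e+1}&=b\,w'_{2e+1},\\
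U'w_{2e+1}&=\frac{q^{-e}}{acd}w'_{2e+1}+\frac{q^{-2e}}{a^2cd}D_{2e+1}(a)w'_{2e},& U'w_{2e}&=w'_{2e}.
\end{align*}
For the first line, note that $w_{2e+1}$ and $w_{2e+2}$ are $s_1$-invariant multiples of $1-z_0/x$ and of $(1-z_0/x)(x-z_{2e+1})$, and use $\partial_1x=-\partial_1x^{-1}=(1-ax)(1-bx)/x$. For the second line, note that $w_{2e}$ is $s_0$-invariant and $w_{2e+1}=(1-z_{2e}/x)w_{2e}$, and use $\partial_0x^{-1}=(x-c)(x-d)/(qx)$. It follows that
\[
(U'-AU)w_k=\alpha_k\nu_kw_k'+\beta_kD_k(a)w'_{k-1}
\]
with units $\alpha_k,\beta_k$ of $\Lambda$.

By Lemma \ref{bounds}(i) and the bound on the level, $f=\sum_{k=0}^h\xi_kw_k$. The normalization $G_hE_1^h=1$ gives $\xi_h=1$ for even $h$ and $\xi_h=b^{-1}$ for odd $h$. The equation $U'f=AUf$ gives $\nu_{k-1}\xi_{k-1}\doteq D_k(a)\xi_k$ for $1\leq k\leq h$. Hence
\[
\sigma E_1^h=f(z_0)=\xi_0\doteq\Delta_1^{0,h}/\mathcal N_1^h.
\]

For general $n$, Proposition \ref{spec} shows that $\sigma E_n^h$ is a multiple of $E_{n-1}^h|_{a\to at}$. Applying $G_h$ a total of $n-1$ times identifies the multiple as $\sigma E_1^h$. Since $\Delta_n^{0,h}=\Delta_1^{0,h}\cdot\Delta_{n-1}^{0,h}|_{a\to at}$, and likewise for $\mathcal N_n^h$, the result follows by induction.
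\end{proof}

\subsection{Resonances}
The residue of $E_n^h$ along $N_n^{k,h}=0$ is a solution of lower level. Residues of nonsymmetric Macdonald polynomials behave similarly, see Chen, de Gier and Wheeler \cite{CGW}.

\begin{prop}\label{residue}
Let $n\geq1$ and $0\leq k<h$ with $h-k$ odd. There is a unit $u\in\Lambda$ such that
\[
\Phi_n^h\equiv u\,\Delta_n^{k,h}\,\Phi_n^k\pmod{N_n^{k,h}}.
\]
\end{prop}
\begin{proof}
Solving for $d$ shows that $\Lambda/(N_n^{k,h})$ is a domain with fraction field $K=\C(q,t,a,b,c)$. Let $p'\in(K^*)^6$ be the image of $\gp$. At $p'$ we have $A_{n,h}=A_{n,k}$, and the admissible integers are $h$ and $k$. By \eqref{topPhi}, $G_h\Phi_n^h(p')=0$. Hence $\Phi_n^h(p')\in S_n^k(p')$.

For $i\leq n$ and $l<k$ with $k-l$ odd we have $N_i^{l,k}(p')=1-t^{i-n}q^{(l-h)/2}\neq0$. So $G_k$ is injective on $S_i^k(p')$ for $1\leq i\leq n$, and $S_n^k(p')$ is one-dimensional. Since $\Delta_n^{0,k}(p')\neq0$, Proposition \ref{evaluation} shows that it is spanned by $\Phi_n^k(p')$. The same proposition gives the constant of proportionality, because $\Delta_n^{0,h}=\Delta_n^{0,k}\Delta_n^{k,h}$.
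\end{proof}

Now fix $p\in(\C^*)^6$ such that $q$ is not a root of unity. Let $\Lambda_p$ be the localization of $\Lambda$ at $p$, with maximal ideal $\mathfrak m$. Let $I_n^h\subseteq\Lambda_p$ be the ideal generated by the coefficients of $\Phi_n^h$. Thus $I_0^h=\Lambda_p$.

A pair $(i,k)$ with $i\leq n$ is a resonance \eqref{res} of $(n,h)$ precisely when $N_i^{k,h}(p)=0$. For each $i$ there is at most one such $k$.

\begin{prop}\label{local}
Let $n\geq1$.
\begin{enumerate}
\item[{\bf(i)}] Suppose that $(n,h)$ has no resonance with first entry $n$. Then $G_h$ is injective on $S_n^h(p)$, and $I_n^h=I_{n-1}^h$.
\item[{\bf(ii)}] Suppose that $(n,k)$ is a resonance of $(n,h)$, and put $N=N_n^{k,h}$. Then the kernel of $G_h$ on $S_n^h(p)$ is $S_n^k(p)$, and
\begin{equation}\label{ideals}
NI_{n-1}^h\subseteq I_n^h\subseteq I_{n-1}^h,\qquad I_n^h+(N)=\Delta_n^{k,h}I_n^k+(N).
\end{equation}
Moreover, there is a matrix $\Omega$ over $\Lambda_p[x_2^{\pm1},\ldots,x_n^{\pm1}]$ such that
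\begin{equation}\label{Omega}
G_k\Phi_n^h=\Omega\,\Phi_{n-1}^h,\qquad \Omega(p)\,G_hF=0\quad\text{for all }F\in S_n^h(p).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{nu}, there is no admissible integer below $h$ in case (i), and $k$ is the only one in case (ii). This gives the statements on the kernel of $G_h$. The statements on ideals follow from \eqref{topPhi}, Lemma \ref{regular} and Proposition \ref{residue}.

In case (ii) the $\nu_l$ with $k<l<h$ are units of $\Lambda_p$. So we can eliminate $G_{h-1}F,\ldots,G_{k+1}F$ from \eqref{tri}. The result is a relation $N\,G_kF=\Omega'G_hF$, with $\Omega'$ a matrix over $\Lambda_p[x_2^{\pm1},\ldots,x_n^{\pm1}]$. It holds for $F\in S_n^h(\gp)$, and its value at $p$ holds for $F\in S_n^h(p)$. By \eqref{topPhi}, $G_h\Phi_n^h=vN\Phi_{n-1}^h$ with $v$ a unit of $\Lambda_p$. Take $\Omega=v\Omega'$. Cancelling $N$ gives the first identity in \eqref{Omega}, and $N(p)=0$ gives the second.
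\end{proof}

\begin{lem}\label{lower}
Let $\mu(I)=\dim_\C I/\mathfrak mI$ denote the minimal number of generators of an ideal $I\subseteq\Lambda_p$. Then $\dim S_n^h(p)\geq\mu(I_n^h)$.
\end{lem}
\begin{proof}
Let $\varphi$ be a linear functional on $I_n^h$ that vanishes on $\mathfrak mI_n^h$. Then $\varphi(\alpha g)=\alpha(p)\varphi(g)$ for $\alpha\in\Lambda_p$. So applying $\varphi$ to each coefficient of $\Phi_n^h$ gives an element of $S_n^h(p)$. It is zero only if $\varphi=0$, because the coefficients generate $I_n^h$.
\end{proof}

\section{Laurent polynomial solutions for arbitrary parameters}

\subsection{Existence}
\begin{thm}\label{existence}
For all $q^{1/2},\kappa_0,\kappa,\kappa_n,\upsilon_0,\upsilon_n,\psi_0,\psi_n\in\C^*$ the following are equivalent.
\begin{enumerate}
\item[{\bf(i)}] The reflection quantum KZ equations have a nonzero Laurent polynomial solution.
\item[{\bf(ii)}] They have a nonzero $W_0$-invariant Laurent polynomial solution.
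\item[{\bf(iii)}] Condition \eqref{cond} holds.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (iii) says that an admissible integer exists. It implies (ii) by Lemma \ref{nonzero}, and (ii) implies (i).

Let $F$ be as in (i). Since $s_0\tau_1s_0=\tau_1^{-1}$, the rational function $\widetilde F=\nabla(s_0)F$ also satisfies \eqref{KZ1}. Expand it at $x_1=\infty$. By \eqref{tri} it suffices to show that $F$ or $\widetilde F$ has nonnegative level.

Suppose that $F$ has negative level. Then $F$ contains no positive powers of $x_1$. Let $x_1^{-e}v$, with $e\geq0$ and $v\neq0$, be its lowest term in $x_1$. The leading term of $\widetilde F$ is $q^{-e}x_1^eL_0v$. If $e\geq1$, then $\widetilde F$ has positive level, because $L_0$ is invertible. If $e=0$, then $F=v$ and all $v_{+\varepsilon}$ vanish. By \eqref{L}, some $(L_0v)_{+\varepsilon}=Av_{-\varepsilon}$ is then nonzero, so $\widetilde F$ has level $0$.
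\end{proof}

\subsection{Uniqueness}
Assume \eqref{cond}. If $q^\ell=1$ for some $\ell\geq1$, then $\mathcal S$ is stable under multiplication by the $W$-invariant function $\sum_i(x_i^\ell+x_i^{-\ell})$, so it is infinite dimensional. If $q$ is not a root of unity, there is at most one admissible integer of each parity. By Lemma \ref{bounds}(iii) we then have
\[
\mathcal S=S_n^h(p),\qquad h\text{ the largest admissible integer}.
\]
The next theorem therefore decides, for all parameters, whether $\dim\mathcal S=1$.

\begin{defi}
Suppose that $q$ is not a root of unity. The resonance chain of $(n,h)$ at $p$ is the sequence $(n_0,h_0),\ldots,(n_\ell,h_\ell)$ in which $(n_0,h_0)=(n,h)$, each later $(n_r,h_r)$ is the resonance of $(n_{r-1},h_{r-1})$ with the largest first entry, and $(n_\ell,h_\ell)$ has no resonance.
\end{defi}

The chain is finite because the $h_r$ decrease strictly.

\begin{thm}\label{uniqueness}
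Let $p\in(\C^*)^6$, with $q$ not a root of unity, and let $n,h\geq0$. The following are equivalent.
\begin{enumerate}
\item[{\bf(i)}] $\dim S_n^h(p)=1$.
\item[{\bf(ii)}] $\Phi_n^h(p)\neq0$.
\item[{\bf(iii)}] The resonance chain satisfies $\Delta_{n_r}^{h_r,h_{r-1}}(p)\neq0$ for $1\leq r\leq\ell$.
\end{enumerate}
In that case $\Phi_n^h(p)$ spans $S_n^h(p)$.
\end{thm}
\begin{proof}
All three statements hold for $n=0$. The inductions below are on $n+h$.

(ii)$\Leftrightarrow$(iii). Statement (ii) means that $I_n^h=\Lambda_p$. In case (i) of Proposition \ref{local}, neither this ideal nor condition (iii) changes when $n$ is replaced by $n-1$. In case (ii) of that proposition we have $(n_1,h_1)=(n,k)$. Since $N\in\mathfrak m$, formula \eqref{ideals} shows that $I_n^h=\Lambda_p$ if and only if $\Delta_n^{k,h}(p)\neq0$ and $I_n^k=\Lambda_p$. The equivalence follows by induction.

(ii)$\Rightarrow$(i). In case (i) of Proposition \ref{local} we have $\Phi_{n-1}^h(p)\neq0$. So $S_n^h(p)$ embeds in $S_{n-1}^h(p)$, which is one-dimensional by induction.

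Suppose that $(n,k)$ is a resonance. By Proposition \ref{residue}, $\Phi_n^h(p)$ is a multiple of $\Phi_n^k(p)$. This has two consequences. First, $\Phi_n^k(p)\neq0$, so $\dim S_n^k(p)=1$ by induction. Second, $\Phi_n^h(p)$ has level exactly $k$, the only admissible integer below $h$. By \eqref{Omega},
\[
\Omega(p)\,\Phi_{n-1}^h(p)=G_k\Phi_n^h(p)\neq0 .
\]
In particular $\Phi_{n-1}^h(p)\neq0$, so by induction it spans $S_{n-1}^h(p)$. Hence $\Omega(p)$ is injective on $S_{n-1}^h(p)$. The second identity in \eqref{Omega} and Proposition \ref{top} now force $G_hF=0$ for every $F\in S_n^h(p)$. Thus $S_n^h(p)=S_n^k(p)$ is one-dimensional.

(i)$\Rightarrow$(ii). The matrix in the proof of Lemma \ref{nonzero} has corank one both at $p$ and at $\gp$. By Cramer's rule, $S_n^h(\gp)$ contains an element $F$ with coefficients in $\Lambda_p$, one of which equals $1$. Then $\Phi_n^h=gF$ with $g\in\Lambda_p$. Applying $G_h^n$ and $\ev$ shows that $g$ divides both $\mathcal N_n^h$ and $\Delta_n^{0,h}$. These two elements have no common irreducible factor. So $g$ is a unit and $\Phi_n^h(p)\neq0$.
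\end{proof}

\begin{rema}
For $h=1$ the resonances are the relations $abcd\,t^{i-1}=1$ with $1\leq i\leq n$, and $\Delta_i^{0,1}=\prod_{j<i}(1-act^j)(1-adt^j)$. Conditions of this form are familiar from the open asymmetric exclusion process. There they govern the singular case of the matrix product ansatz and its finite dimensional representations \cite{ER,BS}.
\end{rema}

\subsection{The dimension of the solution space}
\begin{thm}\label{dimension}
Let $p\in(\C^*)^6$. Suppose that $q$ is not a root of unity and that
\begin{equation}\label{H}
q^rt^j\neq1\qquad\text{for all integers }1\leq r\leq h/2\text{ and }1\leq j<n.
\end{equation}
Then
\[
\dim S_n^h(p)=1+\#\{\text{resonances }(i,k)\text{ of }(n,h)\text{ with }\Delta_i^{k,h}(p)=0\}.
\]
In particular $\dim S_n^h(p)\leq n+1$. The hypotheses hold for all $n$ and $h$ if $0<|q|<1\leq|\kappa|$.
\end{thm}
\begin{proof}
List all resonances of $(n,h)$ as $(i_1,k_1),\ldots,(i_\ell,k_\ell)$, with $i_1>\cdots>i_\ell$. Write $N_u=N_{i_u}^{k_u,h}$ and $\Delta_u=\Delta_{i_u}^{k_u,h}$. At $p$ we have
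\begin{equation}\label{shift}
t^{i_u-i_{u+1}}q^{(k_u-k_{u+1})/2}=1,
\end{equation}
so $k_u\leq k_{u+1}$ by \eqref{H}. Hence $\Delta_{u+1}$ divides $\Delta_u$. There is thus an $\omega$ such that $\Delta_u(p)=0$ if and only if $u\leq\omega$. We must show that the dimension is $1+\omega$.

A resonance $(j,l)$ of $(i_u,k_u)$ would give $t^{i_u-j}q^{(h-l)/2}=1$, which the hypotheses exclude. So Theorem \ref{uniqueness} gives
\begin{equation}\label{simple}
\dim S_{i_u}^{k_u}(p)=1,\qquad I_{i_u}^{k_u}=\Lambda_p.
\end{equation}

\emph{Step 1: the upper bound.} By Proposition \ref{local} and \eqref{simple}, the difference $\dim S_i^h(p)-\dim S_{i-1}^h(p)$ is at most $1$ if $i$ is one of the $i_u$, and at most $0$ otherwise. Put $i_{\ell+1}=0$. By Theorem \ref{uniqueness}, $\dim S_{i_{\omega+1}}^h(p)=1$. Hence $\dim S_n^h(p)\leq1+\omega$.

\emph{Step 2: the ideal $I_n^h$.} Put $J_u=I_{i_u}^h$, so that $J_{\ell+1}=\Lambda_p$. By Proposition \ref{local}(i) we have $I_n^h=J_1$ and $I_{i_u-1}^h=J_{u+1}$.

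For $v<u$ the element $N_v$ is not a zero divisor modulo $(N_u,\Delta_u)$. To see this, eliminate $d$. Then $\Lambda/(N_u)$ is a unique factorization domain in which $N_v$ is a nonzero Laurent polynomial in $q$ and $t$ only. Each irreducible factor of $\Delta_u$ in this ring involves $a$, $b$ or $c$, so it does not divide $N_v$. The property of not being a zero divisor persists in $\Lambda_p$.

We claim that
\begin{equation}\label{J}
J_u=(\Delta_u)+N_uJ_{u+1}=J_{u+1}\cap(N_u,\Delta_u),\qquad 1\leq u\leq\ell.
\end{equation}
Suppose that this holds for all larger indices. Then $\Delta_u\in J_{u+1}$, and $J_{u+1}$ is the intersection of the ideals $(N_w,\Delta_w)$ with $w>u$. So $N_u$ is not a zero divisor modulo $J_{u+1}$, which means that
\[
J_{u+1}\cap(N_u)=N_uJ_{u+1}.
\]
An ideal between $N_uJ_{u+1}$ and $J_{u+1}$ is therefore determined by its image in $\Lambda_p/(N_u)$. By \eqref{ideals} and \eqref{simple}, all three ideals in \eqref{J} lie in this range and have image generated by $\Delta_u$. This proves \eqref{J}.

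\emph{Step 3: the lower bound.} We show that $\Delta_u\in\mathfrak mJ_{u+1}$ for $1\leq u\leq\omega$. For $u=\omega$ this holds because $J_{\omega+1}=\Lambda_p$.

Let $u<\omega$. Among the factors $D_l(at^j)$ of $\Delta_{u+1}$ that vanish at $p$, choose one with $j$ maximal. Put $j'=j+i_u-i_{u+1}$ and $l'=l+k_u-k_{u+1}$. Then $j<j'<i_u$ and $k_u<l'\leq h$, and $l'$ has the parity of $l$. By \eqref{shift}, $D_{l'}(at^{j'})$ vanishes at $p$. It is one of the factors of $\Delta_u$, and by maximality it is not one of the factors of $\Delta_{u+1}$. Hence $\Delta_u\in\mathfrak m\Delta_{u+1}\subseteq\mathfrak mJ_{u+1}$.

By \eqref{J}, the map $\Lambda_p\oplus J_{u+1}\to J_u$, $(\alpha,g)\mapsto\alpha\Delta_u+N_ug$, is surjective. Since $N_u$ is prime and does not divide $\Delta_u$, its kernel is generated by $(N_u,-\Delta_u)$. For $u\leq\omega$ this element lies in $\mathfrak m(\Lambda_p\oplus J_{u+1})$, so $\mu(J_u)=1+\mu(J_{u+1})$. We obtain $\mu(I_n^h)=1+\omega$, and Lemma \ref{lower} completes the proof.
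\end{proof}

\begin{eg}
Every dimension from $1$ to $n+1$ occurs. Let $0<|q|<1$ and $0\leq j\leq n$, and take
\[
t=q,\qquad A=q^n,\qquad ab=q^{-j},\qquad abcd=q^{1-2n},\qquad ac,ad\notin q^{\Z}.
\]
Then $B=q$ and $h=2n$. The resonances are $(i,2n-2i+1)$ for $1\leq i\leq n$. The corresponding product \eqref{Delta} vanishes if and only if $i>n-j$. Hence $\dim\mathcal S=j+1$.
\end{eg}

\begin{eg}\label{three}
Hypothesis \eqref{H} cannot be dropped, and the later steps of the resonance chain matter. Let $q$ not be a root of unity, and take
\[
n=2,\qquad t=q^{-1},\qquad A=q,\qquad ac=bd=1,\qquad ab\notin\{1,q^{-1}\}.
\]
Then $B=q$ and $h=2$. The only resonance of $(2,2)$ is $(2,1)$, and $\Delta_2^{1,2}(p)=(1-abq)(1-ab)\neq0$. The formula of Theorem \ref{dimension} would give dimension one. However, the resonance chain continues with $(1,0)$, and $\Delta_1^{0,1}(p)=0$.

Proposition \ref{local} gives $I_1^2=\Lambda_p$ and $I_2^1=I_1^1$, and then
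\[
I_2^2=\bigl(1-abcd\,tq,\ 1-abcd,\ (1-ac)(1-ad)\bigr).
\]
This ideal has height three, so $\dim\mathcal S\geq3$ by Lemma \ref{lower}. Proposition \ref{local} also gives $\dim\mathcal S\leq\dim S_1^2(p)+\dim S_1^1(p)\leq1+2$. Hence $\dim\mathcal S=3$.
\end{eg}

\subsection{Roots of unity}
At a root of unity one can still ask for uniqueness up to an invariant factor. For $q=1$ and stochastic parameters this was proved by Cantini \cite{Ca}.

\begin{prop}\label{root}
Let $q$ be a root of unity of order $\ell\geq1$. Assume \eqref{cond}, and assume that $abcd\,t^j\notin q^\Z$ for $0\leq j<n$. Then $\mathcal S$ is a free module of rank one over the ring $\mathcal Z$ of symmetric polynomials in $x_1^\ell+x_1^{-\ell},\ldots,x_n^\ell+x_n^{-\ell}$.
\end{prop}
\begin{proof}
Let $h$ be the smallest admissible integer. By the assumption, the admissible integers for length $i\leq n$ and $A=A_{i,h}$ are exactly the elements of $h+2\ell\Z_{\geq0}$.

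For $0\neq F\in\mathcal S$ let $(h_1,\ldots,h_n)$ be lexicographically maximal with $G_{h_n}\cdots G_{h_1}F\neq0$. By Proposition \ref{top} and Lemma \ref{bounds}(iii), $h_i=h+2\ell\lambda_i$ for a partition $\lambda=\lambda(F)$. Lemma \ref{nonzero} provides a solution $F_0$ of level $h$, and $\lambda(F_0)=0$.

Let $m_\lambda\in\mathcal Z$ be the monomial symmetric polynomial. It is $W$-invariant, so $m_\lambda F_0\in\mathcal S$, and $\lambda(m_\lambda F_0)=\lambda$. Subtracting a suitable multiple of $m_{\lambda(F)}F_0$ from $F$ therefore gives zero or lowers $\lambda(F)$ lexicographically. By induction $\mathcal S=\mathcal ZF_0$.
\end{proof}

\end{document}
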